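\documentclass[12pt]{amsart}
\usepackage{times}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newcommand{\bdd}{\partial}
\newcommand{\mcS}{\mathcal S}
\newcommand{\mcF}{\mathcal F}

\begin{document}

\title{Thin position and connected sums of bridge surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a bridge surface \emph{simplifiable} if it is stabilized, meridionally stabilized or perturbed, or if a component of the link is removable. Let $P=P_1\#\cdots\#P_n$, $n\geq 1$, be a c-strongly compressible bridge surface for a link in a closed orientable irreducible 3-manifold. We show that one of the following holds:
\begin{itemize}
\item some $P_i$ is simplifiable, and so is $P$;
\item some summand contains a c-essential meridional surface no more complicated than its bridge surface;
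\item every $P_i$ is c-weakly incompressible and $P$ is not simplifiable.
\end{itemize}
This refines a theorem of Tomova, which is the case $n=1$. For bridge spheres we show that $P$ is perturbed if and only if some $P_i$ is. This proves J.~H.~Lee's bridge version of Gordon's conjecture.
\end{abstract}

\maketitle

\section{Introduction}

Casson and Gordon \cite{CG} proved that a weakly reducible Heegaard splitting is reducible unless the manifold contains an essential surface, and the thin position of Scharlemann and Thompson \cite{ST} explains where that surface comes from. Hayashi and Shimokawa \cite{HS} carried this theory over to links. Tomova \cite{T} then admitted cut-disks as well as compressing disks. She proved that if a bridge surface $P$ is c-strongly compressible, then $P$ is stabilized, meridionally stabilized or perturbed, or a component of the link is removable, or there is an essential meridional surface no more complicated than $P$. In the first four cases we call $P$ \emph{simplifiable}. The strongest versions we know are due to Taylor and Tomova \cite{TT1,TT2}. They allow graphs and manifolds with boundary, make the surface c-essential, and show that if there is an essential sphere with at most three punctures, then one occurs as a thin level.

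These theorems do not say whether $P$ is simplifiable once an essential surface has been found. In particular, if $P$ is a connected sum along an essential sphere, that sphere already satisfies the conclusion. For Heegaard splittings, the statement that a sum is stabilized only if a summand is stabilized is Gordon's conjecture, proved by Bachman \cite{B} and by Qiu and Scharlemann \cite{QS}. Lee \cite{Le} conjectured that, likewise, a sum of unperturbed bridge spheres is unperturbed. His argument proves this when the summands lift to unstabilized splittings of the double branched covers, a hypothesis which, as he notes, fails for the $(4,5)$ torus knot.

In this paper we show that the alternatives in Tomova's theorem pass to the summands of any connected sum decomposition of $P$ (Theorem \ref{thm:main}). Either a summand is simplifiable, or a summand contains a c-essential meridional surface, or the c-strong compressibility is due to the sum alone and none of the four simplifications is possible. The existence of the surface is taken from \cite{T}. The new part is Theorem \ref{thm:sum}: if each summand is a sphere or is c-weakly incompressible, then the sum is simplifiable exactly when a summand is. Lee's conjecture is a special case. We do not know whether this equivalence extends to c-strongly compressible summands of positive genus.

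The summing spheres cut a pair of simplifying disks into two rooted trees of subdisks, as in \cite{QS}. Pushing $P$ across these subdisks gives a rectangular grid of surfaces, somewhat like the graphic of \cite{RS}. Each monotone path through the grid, cut along the spheres, gives a handle decomposition of every summand. We follow these decompositions as the path moves across the grid. The general plan of comparing a sequence of generalized splittings is Bachman's \cite{B}.

\section{Definitions and preliminaries}

Throughout, $M$ is a closed connected orientable 3-manifold and $K\subset M$ is a possibly empty link. We assume that every sphere meets $K$ in an even number of points, as is the case if $M$ is irreducible, and refer to this assumption as \emph{parity}. Surfaces are transverse to $K$ and isotopies preserve $K$. The points of $F\cap K$ are the \emph{punctures} of $F$, and $F_K=F-K$. A \emph{trivial ball} is a ball meeting $K$ in nothing or in one unknotted arc.

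A curve in $F_K$ is \emph{essential} if it bounds no disk in $F$ with at most one puncture. A \emph{c-disk} for $F$ meets $F$ exactly in its boundary, which is essential, and meets $K$ at most once. It is a \emph{compressing disk} if it misses $K$ and a \emph{cut-disk} otherwise. We call $F$ \emph{essential} if it has no compressing disk, is not boundary parallel in the exterior of $K$, and does not bound a ball missing $K$. It is \emph{c-essential} if it also has no cut-disk.

A \emph{bridge surface} $P$ divides $M$ into handlebodies $A$ and $B$, each meeting $K$ in boundary parallel arcs, the \emph{bridges}. The arc in which a bridge disk meets $P$ is its \emph{shadow}. If $P$ has disjoint c-disks on opposite sides it is \emph{c-strongly compressible}, and otherwise it is \emph{c-weakly incompressible}. We use two standard facts about a handlebody with bridges (see \cite[Section 3]{TT2}). Cutting it along a disk with at most one puncture gives handlebodies with bridges, and every sphere in it with at most two punctures bounds a trivial ball.

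The surface $P$ is \emph{stabilized} if a compressing disk on one side meets a compressing disk on the other in a single point, and \emph{meridionally stabilized} if it meets a cut-disk in this way. It is \emph{perturbed} if two shadows from opposite sides meet in exactly one point, a common endpoint. A component of $K$ is \emph{removable} if it consists of two bridges whose shadows form a circle, some compressing disk meets this circle once, and the remaining bridges on the side of that disk have bridge disks missing both (see \cite{STo,TT1}). In any of these four cases $P$ is \emph{simplifiable}. A bridge sphere is simplifiable only if it is perturbed.

\begin{lemma}\label{lem:onepoint}
$P$ is simplifiable if and only if there is a disk $D$ on one side, missing $K$, whose boundary crosses exactly once the boundary of a c-disk, or a shadow, from the other side.
\end{lemma}

\begin{proof}
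If $P$ is perturbed, let $D$ be the frontier of a neighborhood of one of the two bridge disks. In the other three cases $D$ is given by the definition.

For the converse we need only consider $D\subset A$ crossing a shadow $\sigma$ from $B$. Choose disjoint bridge disks for all bridges of $A$, missing $D$. Band sum them with copies of $D$ along $\sigma$, starting with the crossings nearest $\bdd D$, until their shadows miss the interior of $\sigma$. One of these shadows shares an endpoint with $\sigma$. If it shares only one, $P$ is perturbed. If it shares both, that component is removable.
\end{proof}

\begin{defin}
Disks $D,E$ on opposite sides of a surface $F$, each with at most one puncture, form a \emph{simplifying pair} if either
\begin{enumerate}
\item their boundaries cross exactly once and at least one disk misses $K$, or
\item both disks miss $K$, their boundaries cross exactly twice, and some component of $F-(\bdd D\cup\bdd E)$ is a bigon with exactly one puncture.
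\end{enumerate}
In the second case the pair is \emph{pinched}.
\end{defin}

Both boundaries are essential. In case (1) they are nonseparating. In case (2) neither bounds a once-punctured disk, by parity. If one bounded an unpunctured disk, then part of that disk together with the bigon would be a once-punctured disk bounded by the other.

\begin{lemma}\label{lem:pair}
A simplifiable bridge surface has a simplifying pair. The converse holds for bridge spheres and for c-weakly incompressible bridge surfaces.
\end{lemma}

\begin{proof}
If $\bdd D$ crosses a shadow once, then $D$ and the frontier of a neighborhood of the bridge disk are pinched. This gives the first statement.

For the converse, let $D\subset A$ and $E\subset B$ be pinched, with bigon $R$. We claim that $\bdd E$ separates $P$. This is clear for a sphere. If $P$ is c-weakly incompressible, push $\bdd E$ across $R$ and its puncture. The resulting once-punctured disk misses $D$, so its boundary is inessential and therefore separates.

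Let $B'$ be the part of $B$ cut off by $E$ that meets the interior of $R$. The bridge starting in $R$ has a bridge disk in $B'$. After an isotopy its shadow meets the once-punctured disk $R\cup E\subset\bdd B'$ in a single arc missing $E$. This shadow crosses $\bdd D$ once, and Lemma \ref{lem:onepoint} applies.
\end{proof}

A \emph{summing sphere} for $P$ is a separating sphere meeting $P$ in one circle, such that the two disks it is cut into are both unpunctured or both once-punctured. Let $\mcS$ be a union of $n-1$ disjoint summing spheres. Cut $M$ along $\mcS$, attach trivial balls, and extend $P$ over each ball by a disk with at most one puncture. We obtain pairs $(M_m,K_m)$, again satisfying parity, with bridge surfaces $P_m$. We write $P=P_1\#\cdots\#P_n$. When a summand is under discussion we continue to write $K$ for its link.

\begin{lemma}\label{lem:easy}
If some $P_m$ is simplifiable, so is $P$.
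\end{lemma}

\begin{proof}
Take disks as in Lemma \ref{lem:onepoint}. They can be isotoped off the attached balls, except that a bridge disk may end in such a ball. In that case extend it across the summing sphere by a bridge disk of the next summand, and repeat as necessary. This adds no crossings.
\end{proof}

\section{Filtrations and their properties}

A handle is \emph{marked} if it meets $K$. A marked 0- or 3-handle is a trivial ball containing an arc, a marked 1-handle meets $K$ in its core, and a marked 2-handle meets $K$ in its cocore. Handles of index 0 and 1 are \emph{lower}, and the others are \emph{upper}.

\begin{defin}
A \emph{lower slab} is obtained from $F\times I$, with $K$ vertical, by attaching lower handles to $F\times 1$. Here $F$ is closed and may be empty or disconnected. An \emph{upper slab} is a lower slab turned upside down. A \emph{filtration} is a decomposition into slabs stacked one on another, each with its handle decomposition. The surfaces between slabs are its \emph{levels}. It \emph{represents} the bridge surface $P$ if $P$ is a level with only lower slabs below it and only upper slabs above it.
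\end{defin}

The components of a slab are essentially the c-compression bodies of \cite{T}. Products count as both lower and upper, and we insert and delete them freely. We give a filtration a Morse function with one critical point in each handle and a gradient-like vector field tangent to $K$. \emph{Trajectories} are those of this field, directed upward.

A \emph{lower step} is a lower slab that is a product, has a single 1-handle, or is a \emph{cup}. A cup consists of a marked 0-handle and an unmarked 1-handle joining it to $F\times1$, so its effect is to create one bridge. The \emph{trace} of the step, which lies in its top boundary, is respectively empty, the belt circle, or the shadow of that bridge. The belt circle of a cup is the boundary of a neighborhood of its trace. Upper steps and their traces are defined by turning this upside down.

\begin{defin}
Filtrations are \emph{equivalent} if they are related by isotopies and the following moves.
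\begin{itemize}
\item[(M1)] Let $V$ be a union of consecutive lower slabs. Replace its filtration by another one with only lower slabs, provided that from each component of the bottom of $V$ there is an arc to the top which, up to isotopy, is a trajectory for both. The same move is allowed upside down.
\item[(M2)] If a lower step is followed by an upper step and their traces are disjoint, perform the steps in the opposite order. The inverse move is also allowed.
\end{itemize}
A filtration \emph{contains a simplifying pair} if some lower step is followed by an upper step, and the cocore of the 1-handle and the core of the 2-handle form a simplifying pair for the level between them.
\end{defin}

Let $h_r$ be the number of unmarked $r$-handles, and let $H_r$ be the number of all $r$-handles.

\begin{lemma}\label{lem:count}
If a filtration is equivalent to one representing $P$, then
\[h_1-h_0=-\tfrac12\chi(P_K)\qquad\text{and}\qquad H_1-H_0=-\tfrac12\chi(P).\]
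\end{lemma}

\begin{proof}
Across a lower slab the Euler characteristic of the level drops by $2(H_1-H_0)$, and that of the punctured level drops by $2(h_1-h_0)$. So the formulas hold for a filtration representing $P$ and are preserved by (M1). Move (M2) changes no handle count.
\end{proof}

\section{Cutting a grid of surfaces along the summing spheres}\label{sec:grid}

Fix $P=P_1\#\cdots\#P_n$ with summing spheres $\mcS$, and suppose $D\subset A$, $E\subset B$ is a simplifying pair. By symmetry we may assume that $E$ misses $K$.

\begin{lemma}\label{lem:root}
We may assume that $D$ and $E$ meet $\mcS$ only in arcs, and that single components $D_0$ of $D-\mcS$ and $E_0$ of $E-\mcS$ contain $D\cap E$ and the puncture of $D$, if there is one. In the pinched case we may also assume that the closed bigon misses $\mcS$.
\end{lemma}

\begin{proof}
In the pinched case, first shrink the bigon toward its puncture. Remove the circles of $D\cap\mcS$ by replacing subdisks of $D$ with innermost disks of $\mcS\cap A$. This does not change $\bdd D$ or, by parity, the number of punctures. If $D$ is punctured, isotope $E$ so as to slide the point $D\cap E$ along $\bdd D$ into the component of $D-\mcS$ containing the puncture. Finally remove the circles of $E\cap \mcS$ in the same way as those of $D\cap\mcS$.
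\end{proof}

Each arc of $D\cap\mcS$ cuts off a subdisk of $D$ away from $D_0$. Number these subdisks $D_1,\dots,D_k$ so that each comes after those it contains, and put $D_{k+1}=D$. Define $E_1,\dots,E_{l+1}$ in the same way. For $0\le i\le k+1$ and $0\le j\le l+1$, with $(i,j)\neq(k+1,l+1)$, let
\[X(i,j)=\bigl(A-\eta(D_1\cup\dots\cup D_i)\bigr)\cup\overline{\eta}(E_1\cup\dots\cup E_j),\]
where $\eta$ denotes a thin regular neighborhood. After small push-offs, $X(i,j)$ lies in the interiors of $X(i-1,j)$ and $X(i,j+1)$. These inclusions are the \emph{edges} of a grid. A \emph{path} is a chain of edges from $(k+1,0)$ to $(0,l+1)$.

An edge that changes $i$ from $k+1$ to $k$, or $j$ from $l$ to $l+1$, is a \emph{root edge}. It attaches a 1-handle with cocore $D_0$, or a 2-handle with core $E_0$, away from $\mcS$. Any other edge is an isotopy of the surface across a half-disk missing $K$, during which there is one saddle tangency with one sphere $S\subset\mcS$. The region swept out meets $\mcS$ in annuli and one pair of pants. On one side of $S$ the surface \emph{gains} a band, and on the other side it \emph{loses} one. Parallel edges of a square use the same half-disk, so the same side gains along both.

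Let $C$ be one of the trivial balls attached along $S$. A circle in $S_K$ is \emph{odd} if it separates two punctures, and \emph{even} otherwise. A \emph{cap} for it is a spanning disk in $C$ with at most one puncture, so a cap is punctured exactly when its boundary is odd. Disjoint circles have disjoint caps, and an innermost disk argument shows that a system of caps is unique up to isotopy rel $S$. In particular, caps for some of the circles can be extended to caps for all of them. The caps cut $C$ into trivial balls, one for each region of $S$.

Intersect $X(i,j)$ with the $m$th piece of $M-\mcS$ and add the balls corresponding to the regions of $\mcS$ that lie in $X(i,j)$. This gives $X_m(i,j)\subset M_m$. Along a path these submanifolds are nested, and we next identify the slabs between them.

Call a saddle \emph{turning} if its pair of pants has two odd boundary circles, both on the lower surface or both on the upper one. On the gaining side, the cocore $\gamma$ of the band cobounds a half-disk in the slab with an arc $e$ in the pair of pants. We call $e$ the \emph{chord} of the saddle. Its ends lie on the upper circles, and surgery along it produces the lower circles. If both ends lie on an odd circle $c$, let $I_e\subset c$ be the arc that cobounds an unpunctured disk in $S$ with $e$.

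\begin{lemma}\label{lem:step}
On the gaining side the slab is a lower step, as follows.
\begin{enumerate}
\item If $e$ has both ends on one circle $c$, the step is a 1-handle, marked exactly when the saddle is turning. Its trace is $\gamma$ together with an arc in the cap of $c$. If $c$ is odd, this arc cuts off an unpunctured disk containing $I_e$.
\item If $e$ joins two circles and the saddle is turning, the step is a cup. Its trace is $\gamma$ together with a radius of each of the two caps.
\item If $e$ joins two circles and the saddle is not turning, the step is a product.
\end{enumerate}
On the losing side the same holds upside down. In the other summands the slab is a product.
\end{lemma}

\begin{proof}
Let $C'$ be the trivial ball bounded by the pair of pants and its three caps. In (1), $e$ and the stated arc bound a disk in $C'$ separating the two lower caps. It meets $K$ once if both of these caps are punctured, and otherwise not at all. Its union with the half-disk of $\gamma$ cuts the slab into a product.

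In (2) and (3), the band and the two upper caps form a disk. This disk and the lower cap cobound a trivial ball, namely $C'$ together with a neighborhood of the half-disk. The arc of $K$ in this ball is a bridge if both upper caps are punctured, and is otherwise vertical or absent. The rest of the slab is a product.
\end{proof}

Consider the \emph{initial path}, the one through $(0,0)$. Each $X(i,0)$ meets $S$ in disjoint subdisks of $S\cap A$, at most one of which is punctured. So every saddle before $(0,0)$ merges two circles and is not turning. By Lemma \ref{lem:step} it gives a 1-handle on one side and a product on the other. Thus $X_m(k+1,0)$ is obtained from a side of $P_m$ by cutting along disks with at most one puncture, and it is a lower slab. The same holds upside down after $(0,0)$. Fix handle decompositions of the two end slabs. Then every path gives a filtration of every summand, and the initial path gives one representing $P_m$.

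\begin{lemma}\label{lem:square}
Suppose two paths differ across one square. Either they give equivalent filtrations of every summand, or each path gives, for some summand, a filtration containing a simplifying pair.
\end{lemma}

\begin{proof}
Away from the attached balls and the two half-disks or root handles, the paths give the same product structure. This part meets every component of the levels in question, so the proviso in (M1) will always hold.

If one direction of the square is a root edge, or the two saddles involve no common circle, the two steps have disjoint supports. Exchanging them is then a move (M1) or (M2). So assume that the saddles lie on one sphere $S$ and involve a common circle. If the same side of $S$ gains at both, then one summand sees only lower steps and the other only upper steps, and (M1) applies.

Otherwise, fix one of the two paths. Exactly one side of $S$ gains at its first saddle and loses at its second. For the other path it is the other side. Let $F$ be the middle level in the summand on this side. The chord $e$ of the first saddle and the chord $f$ of the second both end on circles of the middle surface, and they lie on opposite sides of that surface. They have exactly one circle $c$ in common, since two common circles would give a loop in $S$ crossing $c$ once. In the other path, each saddle is described by its chord after surgery along the other chord.

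Call the square \emph{exceptional} if the ends of $e$ and $f$ alternate on $c$, or if one of the saddles is turning in just one of the two paths. The ends alternate exactly when both middle surfaces meet $S$ in one circle fewer than the top and bottom surfaces do. Hence this definition does not depend on which path was fixed.

\smallskip
\noindent\emph{Claim.} If the square is exceptional, the two steps adjacent to $F$ give a simplifying pair. If it is not, their traces can be taken disjoint.
\smallskip

The traces can meet only in the cap of $c$. Suppose first that $c$ is even. One of the chords, say $f$, lies in an unpunctured disk bounded by $c$, and every circle in that disk is even. Unless the ends alternate, $f$ is turning in neither path, and surgery along $f$ does not affect whether $e$ is turning. So the square is exceptional exactly when the ends alternate. Each trace is empty or crosses the cap in one arc. If the ends do not alternate, the traces are disjoint. If they do, the traces cross once and the handle of $f$ is unmarked.

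Now suppose that $c$ is odd. A chord with both ends on $c$ is then not turning in the fixed path, and gives an unmarked handle. A chord joining $c$ to an even circle has empty trace, is turning in neither path, and does not affect whether the other chord is turning. Three cases remain.

\emph{Case 1: both chords have both ends on $c$.} If $I_e$ and $I_f$ are disjoint or nested, the traces are disjoint and neither saddle is turning in the other path. If the ends alternate, the traces cross once. Otherwise $I_e\cup I_f=c$. Surgery along one chord then puts the other on an even circle, which it divides into two odd circles, so the square is exceptional. The traces cross twice and bound a bigon containing the puncture of the cap.

\emph{Case 2: one chord, say $e$, has both ends on $c$, and $f$ joins $c$ to an odd circle.} If the end of $f$ on $c$ lies outside $I_e$, then $f$ is turning in both paths, $e$ is turning in neither, and the traces are disjoint. If it lies in $I_e$, then after surgery along $e$ it lies on an even circle, so the square is exceptional. The trace of $f$ is then a shadow crossing the trace of $e$ once, which gives a pinched pair.

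\emph{Case 3: both chords join $c$ to odd circles.} Both saddles are turning in the fixed path and neither is turning in the other. The traces are shadows meeting only in a common endpoint, which gives a pinched pair. This proves the claim.

\smallskip
If the square is exceptional, we apply the claim to each path and are done. If it is not, each saddle falls under the same case of Lemma \ref{lem:step} in both paths. When one of the two steps is a product, (M1) applies. Otherwise apply (M2). Outside the attached ball, the new middle level is $F$ with both bands deleted, and so agrees with the middle level of the other path. Inside the ball it consists of disks with at most one puncture each. Indeed, an unmarked handle only divides a disk, a marked handle divides the unpunctured cap of $c$ into two once-punctured disks, and undoing a cup joins two once-punctured disks into an unpunctured one. By uniqueness of caps, the new level is isotopic to the middle level of the other path, keeping the neighboring levels fixed. Move (M1) then matches the handle decompositions. Exchanging the roles of the paths takes care of the summand on the other side of $S$.
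\end{proof}

\begin{prop}\label{prop:grid}
If $P=P_1\#\cdots\#P_n$ has a simplifying pair, then for some $m$ a filtration representing $P_m$ is equivalent to one containing a simplifying pair.
\end{prop}

\begin{proof}
Move the initial path, one square at a time, to the path
\[(k+1,0),\dots,(k+1,l),\ (k,l),\ (k,l+1),\dots,(0,l+1).\]
If the first alternative of Lemma \ref{lem:square} ever fails, stop just before the first such square. The current path gives the required filtration. Otherwise the final path gives filtrations equivalent to the initial ones. Its two root edges are consecutive, and by Lemma \ref{lem:root} they give a simplifying pair in the summand containing $D_0\cup E_0$.
\end{proof}

\section{Filtrations of a c-weakly incompressible bridge surface}

The counting in this section is modeled on the net extent of \cite{TT3}.

\begin{prop}\label{prop:weak}
Let $P$ be a c-weakly incompressible bridge surface of positive genus. If a filtration representing $P$ is equivalent to one containing a simplifying pair, then $P$ has a simplifying pair.
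\end{prop}

\begin{proof}
Consider any filtration in the equivalence class, with its handles attached one at a time. Suppose that a component $F$ of one of the resulting surfaces is isotopic to $P$. Let $X$ be the side below $F$ and $Y$ the side above it.

\smallskip
\noindent\emph{Claim.} Every 1-handle in $Y$ joins two different boundary components. One of them is a sphere, which is unpunctured if the handle is unmarked and twice-punctured if it is marked. The same holds upside down for the 2-handles in $X$.
\smallskip

Computing $\chi(F_K)$ and $\chi(F)$ from the handles in $X$ and using Lemma \ref{lem:count}, we get
\[(h_1-h_0)(Y)+(h_2-h_3)(X)=0,\qquad (H_1-H_0)(Y)+(H_2-H_3)(X)=0.\]
Build $Y$ from $F\times I$. Since $Y$ is connected, $(H_1-H_0)(Y)\ge0$, with equality only if every 1-handle joins two different components of what has been built.

Call such a component \emph{bare} if it misses $F$ and $K$ and its boundary consists of spheres. Each unmarked 0-handle creates a bare component, and there are none at the end. No marked handle can be attached to a bare component; for a 2-handle this follows from parity. So the number of bare components drops only when an unmarked 1-handle is attached to one of them, and it then drops by at most one. Hence $(h_1-h_0)(Y)\geq0$, with equality only if every unmarked 1-handle has a foot on a bare component.

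The same inequalities hold upside down in $X$, so all four are equalities. This proves the claim for unmarked handles. It also follows, by induction on the handles and by parity, that every component missing $F$ is bounded by spheres with at most two punctures. A marked 1-handle has a foot on such a component, so the claim holds for it as well.

\smallskip
We now show that every filtration in the class has a level component isotopic to $P$. This is true of the first one. Suppose a move replaces the level containing such a component $F$.

If the slabs of the move above $F$ are lower, the claim shows that their handles can only join $F$ to spheres with at most two punctures. These spheres bound trivial balls in $Y$, so the level at the top of the move has a component isotopic to $F$. The same argument applies if the slabs of the move below $F$ are upper.

The only other possibility is (M2), with a lower step below $F$ and an upper step above it. The cocore of the 1-handle and the core of the 2-handle are disjoint, so they are not both c-disks for $F$. One of the steps therefore misses $F$, or surgers it along an inessential curve and splits off a sphere bounding a trivial ball. Again an unchanged level has a component isotopic to $F$.

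Finally, suppose that the filtration contains a simplifying pair on a level component $G$. By the claim, the belt circles of 1-handles in $Y$ and the attaching circles of 2-handles in $X$ are inessential. Both curves of the pair are essential, so $G$ lies in the interior of neither $X$ nor $Y$. Thus $G=F$.
\end{proof}

\section{Amalgamating planar filtrations}

In this section we also consider filtrations of a ball, whose boundary is either the top or the bottom. Call a filtration \emph{admissible} if no arc of $K$ is a trajectory from an upper critical point to a lower one. Such an arc would run from a marked 2-handle to a marked 1-handle.

Off $K$, only finitely many trajectories leave an upper point or enter a lower point. So for a generic field on an admissible filtration, and along a generic one-parameter family of fields, no trajectory runs from an upper point to a lower one. All lower handles can therefore be moved below all upper handles. The level between them is the \emph{amalgam}. Up to isotopy it is determined by the field and is constant in such families, so it depends only on the filtration. For $K=\emptyset$ this is the amalgamation of \cite{Sc}, whose uniqueness is \cite[Proposition 3.1]{La}; for the description by flows compare \cite{JTZ}.

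Let $\Gamma$ be the graph formed by the upper critical points and the trajectories leaving them. The side above the amalgam is a regular neighborhood of the union of $\Gamma$ and the top boundary. There is a dual graph $\Gamma'$ for the lower points.

\begin{lemma}\label{lem:amalgam}
If two admissible filtrations differ by a move, their amalgams are isotopic.
\end{lemma}

\begin{proof}
Move (M2) does not change the field. Consider (M1) on a union $V$ of lower slabs. After an isotopy, the two fields have the same trajectories in a thin tube about each of the given arcs. By admissibility, $\Gamma\cap V$ consists of trajectories running from the bottom of $V$ to the top. Those in $K$ are the same for both fields. Deform the fields just below $V$ so that the others enter the tubes. Then $\Gamma$ is the same for both fields, and hence so is the amalgam. For upper slabs use $\Gamma'$.
\end{proof}

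The filtrations of Section \ref{sec:grid} need not be admissible, so this lemma cannot be applied to them directly. For bridge spheres we get around this by amalgamating from the ends of a tree inward.

A filtration of $S^3$ or of a ball is \emph{planar} if all its levels consist of spheres when the handles are attached one at a time. Since spheres separate, this holds exactly when every 1-handle joins two different components of what has been built. That is a condition on $H_1-H_0$, so it is preserved by moves and by reordering handles. The slab components of a planar filtration are the vertices of a tree whose edges are the level spheres. A ball bounded by a level sphere is a \emph{branch}. Because the graph is a tree, we may change the filtration of a branch and restack the slabs. A filtration is \emph{plain} if it has no marked 1- or 2-handles.

\begin{lemma}\label{lem:plain}
Let $W$ be a branch of an admissible planar filtration, and let $G$ be the amalgam of $W$. Then $W$ has a plain filtration consisting of a lower and an upper slab meeting along $G$. Substituting any such filtration for that of $W$ preserves admissibility and does not change the amalgam of the whole.
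\end{lemma}

\begin{proof}
Reorder the handles of $W$ so that $G$ is a level. By symmetry it suffices to treat the lower slab $V$. Its top is the sphere $G$, and its bottom is empty or is the sphere $\bdd W$.

The 1-handles of $V$ are the edges of a tree whose vertices are the 0-handles and the bottom, if there is one. So a marked 1-handle has at least one foot on a marked 0-handle, and the two can be cancelled. This preserves admissibility, and it does not disturb the trajectories from the bottom that avoid the handles and a neighborhood of $K$. Thus it is a move (M1). Repeating it makes $V$ plain.

Any two plain decompositions of $V$ also differ by (M1). There is nothing to check if the bottom is empty. If it is punctured, an arc of $K$ starting there is a trajectory for both. If it is an unpunctured sphere, then all arcs in $V-K$ from the bottom to $G$ are homotopic, because $\pi_1(G_K)\to\pi_1(V-K)$ is onto. They are then isotopic by the light bulb trick.

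A trajectory crosses $\bdd W$ at most once, so changing one plain filtration of $W$ for another preserves admissibility. Lemma \ref{lem:amalgam} now applies.
\end{proof}

\begin{lemma}\label{lem:planar}
Each planar filtration $\mcF$ of $(S^3,K)$ determines a bridge sphere $G(\mcF)$, up to isotopy. Equivalent filtrations determine the same sphere, and $G(\mcF)$ is the amalgam if $\mcF$ is admissible.
\end{lemma}

\begin{proof}
We first give each branch $W$ a plain filtration $W^\circ$, by induction on its number of slab components. Let $V$ be the slab component of $W$ adjacent to $\bdd W$, and let $W_1,\dots,W_r$ be the branches of $W$ beyond it. The filtration $V\cup W_1^\circ\cup\dots\cup W_r^\circ$ is admissible, since its marked 1- and 2-handles all lie in $V$. Let $W^\circ$ be a plain filtration with the same amalgam, as in Lemma \ref{lem:plain}. By that lemma and induction, this amalgam does not depend on any choices.

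Now let $Z$ be a connected union of slab components whose own filtration is admissible. Replace each branch $W$ complementary to $Z$ by $W^\circ$. The result is admissible, because a trajectory leaving $Z$ cannot return. Let $G_Z$ be its amalgam.

If $Z'$ is obtained from $Z$ by deleting a slab component that is a leaf of the subtree $Z$, then Lemma \ref{lem:plain} gives $G_Z=G_{Z'}$. Inserting a product collar between adjacent slab components $V$ and $V'$ shows in particular that
\[G_V=G_{\mathrm{collar}}=G_{V'}.\]
Hence all the $G_Z$ are isotopic, and we call this sphere $G(\mcF)$. If $\mcF$ is admissible we may take $Z=S^3$.

A move can be carried out on one component $Z$ of the affected slabs at a time. The filtration of $Z$ is admissible before and after the move, and the complementary branches are unchanged. So $G_Z$ is unchanged, by Lemma \ref{lem:amalgam}.
\end{proof}

\begin{prop}\label{prop:sphere}
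Let $P$ be a bridge sphere. If a filtration representing $P$ is equivalent to one containing a simplifying pair, then $P$ has a simplifying pair.
\end{prop}

\begin{proof}
By Lemma \ref{lem:count} the second filtration $\mcF$ is planar, and by Lemma \ref{lem:planar} we have $G(\mcF)=P$. The pair lies on a level sphere $F$, so it is pinched. Let $Z$ be the union of the two slab components adjacent to $F$. It is admissible, since its lower handles lie below its upper handles. Make the complementary branches plain, so that the amalgam is $P$.

The set $F\cap(\Gamma\cup\Gamma')$ is finite. It misses $K$ because the branches are plain, and it misses the two curves of the pair by general position. Each of its points lies on a trajectory passing through the bottom or the top of $Z$, where we can move it freely by deforming the field. Both sides of each curve contain points outside the closed bigon, so we may move this finite set off the bigon.

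The flow now carries the two curves and the bigon into the amalgam. There the curves bound the ascending disk of the 1-handle and the descending disk of the 2-handle. These disks form a pinched pair for $P$.
\end{proof}

\section{Main Theorem}

\begin{thm}\label{thm:sum}
Let $P=P_1\#\cdots\#P_n$ be a bridge surface, and suppose that each $P_m$ is a sphere or is c-weakly incompressible. Then $P$ is simplifiable if and only if some $P_m$ is simplifiable.
\end{thm}

\begin{proof}
One direction is Lemma \ref{lem:easy}. If $P$ is simplifiable, it has a simplifying pair by Lemma \ref{lem:pair}. Let $m$ be given by Proposition \ref{prop:grid}. By Proposition \ref{prop:weak} or Proposition \ref{prop:sphere}, $P_m$ has a simplifying pair. By Lemma \ref{lem:pair} it is simplifiable.
\end{proof}

\begin{cor}[Lee's conjecture]
A connected sum of bridge spheres for links in $S^3$ is perturbed if and only if one of the summands is perturbed.
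\end{cor}

For example, if a knot $K$ has an unperturbed bridge sphere that is not minimal, then so does $K\#K'$ for every knot $K'$. One sums it with a minimal bridge sphere for $K'$ and uses Schubert's formula for the bridge number \cite{Sb}.

We use the following statement from \cite[Theorem 7.1]{T}. If $M$ is closed, orientable and irreducible, and $P$ is a c-strongly compressible bridge surface that is not simplifiable, then $M$ contains an essential meridional surface $F$ with $2-\chi(F_K)\le 2-\chi(P_K)$. The surface may miss $K$. For empty $K$ the statement is that of \cite{CG}.

\begin{thm}\label{thm:main}
Let $K$ be a link in a closed orientable irreducible 3-manifold $M$, and let $P$ be a c-strongly compressible bridge surface for $K$. For any decomposition $P=P_1\#\cdots\#P_n$ with $n\ge1$, one of the following holds:
\begin{enumerate}
\item Some $P_m$ is simplifiable, and so is $P$.
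\item No $P_m$ is simplifiable, and some $(M_m,K_m)$ contains a c-essential meridional surface $F$ with
\[2-\chi(F-K_m)\le 2-\chi(P_m-K_m).\]
Moreover, either $m$ can be chosen so that $P_m$ has positive genus, or $P$ is not simplifiable.
\item We have $n\geq2$ and every $P_m$ is c-weakly incompressible. Neither $P$ nor any $P_m$ is stabilized, meridionally stabilized or perturbed, or has a removable component.
\end{enumerate}
\end{thm}

\begin{proof}
If some $P_m$ is simplifiable, (1) holds by Lemma \ref{lem:easy}. Assume that none is. If every $P_m$ is c-weakly incompressible, then $n\ge2$ and (3) holds by Theorem \ref{thm:sum}.

Otherwise choose a c-strongly compressible $P_m$, of positive genus if possible. If that is not possible, $P$ is not simplifiable by Theorem \ref{thm:sum}. The manifold $M_m$ is $M$ or $S^3$, so Tomova's theorem gives an essential surface $F\subset M_m$ satisfying the inequality. Choose $F$ connected, with $(2-\chi(F_K),\,\mathrm{genus}(F))$ lexicographically least.

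It remains to check that $F$ is c-essential, which is a standard point (compare \cite{TT1}). Suppose that $F$ has a cut-disk, and let $F'$ be the result of surgery along it. Then $F$ is recovered from $F'$ by tubing along an arc of $K$. A compressing disk for $F'$ would miss this tube and compress $F$. So $F'$ is incompressible, and by an innermost disk argument so is each component. Each component is punctured and has smaller complexity than $F$, so it must be a boundary parallel annulus. This forces the cut-disk to be nonseparating and $F$ to be an unpunctured torus. But tubing the boundary of a trivial ball along an arc of $K$ gives a torus that is compressible or boundary parallel. This contradiction proves (2).
\end{proof}

\end{document}
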